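# Global classical solutions to the three-dimensional Brenner–Navier–Stokes–Fourier equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 3-D Navier–Stokes–Fourier equations with Brenner's mass diffusion have a unique global classical solution for all regular data with positive density and temperature. No smallness or symmetry is assumed. The gas is ideal, the viscosities are constant with $\lambda<(5+2\sqrt{10})\mu$, and the heat conductivity grows at least like $\theta^\beta$ for some $\beta>1$.

## 1. Introduction

Let $\Omega$ be a smooth bounded domain in $\mathbb R^3$, or the torus $\mathbb T^3$. In Brenner's model of a viscous heat-conducting gas [1], the velocity $w$ that transports mass differs from the momentum per unit mass $u$. The equations are

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho w)=0,\qquad w=u-\varepsilon\nabla\log\rho,\\
\rho(u_t+w\cdot\nabla u)+\nabla P=\operatorname{div}\mathbb S,\\
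c_v\rho(\theta_t+w\cdot\nabla\theta)-\operatorname{div}(\kappa(\theta)\nabla\theta)=\mathbb S:\nabla u-P\operatorname{div}u .
\end{cases}\tag{1.1}
$$

Here $\rho$ is the density and $\theta$ the temperature. The pressure and the viscous stress are

$$P=R\rho\theta,\qquad \mathbb S=\mu(\nabla u+\nabla u^{T})+\lambda(\operatorname{div}u)I. \tag{1.2}$$

The constants $\varepsilon,R,c_v$ are positive, and the constant viscosities satisfy

$$\mu>0,\qquad 2\mu+3\lambda\ge0. \tag{1.3}$$

When $\Omega$ has a boundary, we impose

$$u=0,\qquad \partial_n\rho=\partial_n\theta=0\quad\text{on }\partial\Omega. \tag{1.4}$$

For $\varepsilon=0$ this is the classical Navier–Stokes–Fourier system. For $\varepsilon>0$ mass and energy are still conserved, and the total entropy is nondecreasing. The physical status of the mass diffusion is debated [18]. It also arises in entropy-consistent regularizations of gas dynamics [11].

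Feireisl and Vasseur [7] constructed global weak solutions of Brenner's system in three dimensions, under constitutive hypotheses not identical to ours. In one dimension, the stability of shocks and the inviscid limit are studied in [5]. As far as we know, it has remained open whether large smooth data give global smooth solutions in dimension three.

For $\varepsilon=0$, smooth compressible flows can break down in finite time [17, 24], and much of the large-data theory concerns continuation criteria. Huang and Xin [13] showed that a barotropic flow with $\lambda<7\mu$ stays smooth while $\int\|\nabla u\|_{L^\infty}dt$ is finite. Later criteria involve only the density [21, 22], or the density and the temperature [8].

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and set

$$Q_T=(0,T)\times\Omega,\qquad L^sL^r=L^s(0,T;L^r(\Omega)),\qquad Lu=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u .$$

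The space $W^{2,1}_r(Q_T)$ consists of the functions $z$ with $z,z_t,\nabla z,\nabla^2z\in L^r(Q_T)$.

We assume that

$$\lambda<(5+2\sqrt{10})\,\mu, \tag{1.5}$$

$$\kappa\in C^\infty([0,\infty)),\qquad \kappa(\theta)\ge\kappa_0(1+\theta)^\beta\quad\text{for some }\kappa_0>0,\ \beta>1, \tag{1.6}$$

and that the initial data satisfy

$$(\rho_0,u_0,\theta_0)\in W^{5/3,6}(\Omega),\qquad \min_{\overline\Omega}\rho_0>0,\quad \min_{\overline\Omega}\theta_0>0,\qquad \text{(1.4) holds}. \tag{1.7}$$

The local theory is standard. For $U=(\rho,u,\theta)$, system (1.1) has the form

$$U_t=\operatorname{diag}\Big(\varepsilon\Delta,\ \rho^{-1}L,\ \frac{\kappa(\theta)}{c_v\rho}\Delta\Big)U+\mathcal F(U,\nabla U),$$

with $\mathcal F$ smooth where $\rho,\theta>0$. The space $W^{5/3,6}$ is the trace space of $W^{2,1}_6$, and it embeds in $C^{7/6}$. By [19, Theorem 5.1.1], there is a unique solution with positive $\rho,\theta$ on a maximal interval $[0,T^*)$, belonging to $W^{2,1}_6(Q_T)$ for every $T<T^*$. Schauder estimates make it smooth on $(0,T^*)\times\overline\Omega$. If $T^*<\infty$, it cannot happen that

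$$U\in W^{2,1}_6(Q_{T^*}),\qquad \inf_{Q_{T^*}}\rho>0,\qquad \inf_{Q_{T^*}}\theta>0, \tag{1.8}$$

because $U(T^*)$ would then exist and satisfy (1.7).

Our main result is the following.

**Theorem 1.1.** *Assume (1.3), (1.5) and (1.6). For all data satisfying (1.7), problem (1.1), (1.2), (1.4) has a unique global solution. For every $T<\infty$ it belongs to $W^{2,1}_6(Q_T)$, and $\rho,\theta$ lie between positive constants on $Q_T$. The solution is $C^\infty$ on $(0,\infty)\times\overline\Omega$.*

For barotropic flow we have:

**Theorem 1.2.** *Assume (1.3) and (1.5). The conclusions of Theorem 1.1 for $(\rho,u)$ also hold for the first two equations of (1.1) with $P=a\rho^\gamma$, where $a>0$ and $1<\gamma<2$.*

**Remark 1.1.** The proof is built on the two main estimates of Huang and Xin [13]. The first is a bound for $\int\rho|u|^{3+\delta}$, obtained by an argument of Hoff [12]. The second uses this bound to control the inertial term $F$, and through it the derivatives of $u$ and $\rho$. In [13] the first estimate needs a bounded density, which comes from the continuation hypothesis.

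We have no such hypothesis. Instead, we apply Hoff's estimate with exponents $q$ that rise from $2$ to a number beyond $3$. Each moment of $u$ improves the integrability of $\rho$ through the parabolic mass equation, and this improvement makes a higher moment available. The iteration gains a fixed factor at each step once $\theta\in L^2L^r$ for some $r>6$, and (1.6) provides this.

**Remark 1.2.** The closest large-data results known to us concern barotropic Korteweg and quantum fluids with density-dependent viscosities [9, 10]. There an effective velocity makes the mass equation parabolic, and weighted moments of the velocities are used to bound the density. We use the same interplay. The test function in Lemma 2.2 is of a type familiar from the theory of weak solutions [6]. The constant in (1.5), which exceeds $11$, comes from separating the direction of $u$, as in the study of $L^p$-dissipativity of the Lamé operator [2].

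Our hypotheses include the Stokes relation $\lambda=-2\mu/3$ and the radiative law $\kappa=\kappa_1+\kappa_2\theta^3$. They exclude constant heat conductivity, variable viscosities and a variable coefficient $\varepsilon$. The bounds depend on $\varepsilon$, so no claim is made for $\varepsilon=0$.

**Remark 1.3.** In Section 2 we bound the density from above and below and obtain the $H^1$ estimate for the velocity. In Section 3 we bound the temperature, derive (1.8), and prove both theorems.

## 2. Bounds on the density and the velocity

Suppose, for contradiction, that $T^*<\infty$. After moving the initial time slightly forward, we may assume that the solution is smooth on $[0,T^*)\times\overline\Omega$. Since (1.6) remains true when $\beta$ is decreased, we may also assume $1<\beta\le2$.

Throughout, $T^*/2\le T<T^*$. Constants $C$ and $c>0$ may depend on the data, the coefficients, $\Omega$, $T^*$ and the exponents involved, but not on $T$. We put $\Theta=1+\theta$.

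Let $H_t=e^{\varepsilon t\Delta}$ be the Neumann, or periodic, heat semigroup. It preserves positivity and is a contraction on each $L^r$. We use two further facts about it. In both, $f$ is a $C^1$ vector field vanishing on $\partial\Omega$.

**(A)** For $1<s<\infty$, $s\le r\le\infty$ and $0<t\le T^*$,

$$\|H_th\|_r\le Ct^{-\frac32(\frac1s-\frac1r)}\|h\|_s,\qquad \|H_t\operatorname{div}f\|_r\le Ct^{-\frac12-\frac32(\frac1s-\frac1r)}\|f\|_s .$$

See [23, Lemma 1.3]. The case $r=\infty$ of the second bound follows from the semigroup property.

**(B)** For $1<r,s<\infty$, the function $z(t)=\int_0^tH_{t-\tau}\operatorname{div}f(\tau)\,d\tau$ satisfies

$$\|\nabla z\|_{L^sL^r}\le C\|f\|_{L^sL^r}.$$

Indeed, $\mathcal A=1-\varepsilon\Delta$ has maximal regularity on $L^r$ [3], and $D(\mathcal A^{1/2})=W^{1,r}$ [20]. By duality, $\mathcal A^{-1/2}\operatorname{div}$ is bounded on $L^r$, and we apply maximal regularity to $\mathcal A^{-1/2}z$.

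The mass equation reads $\rho_t-\varepsilon\Delta\rho=-\operatorname{div}(\rho u)$, so

$$\rho(t)=H_t\rho_0-\int_0^tH_{t-\tau}\operatorname{div}(\rho u)(\tau)\,d\tau. \tag{2.1}$$

Since $w\cdot n=0$ on $\partial\Omega$, every $C^1$ function $h$ satisfies

$$\frac d{dt}\int\rho h\,dx=\int\rho(h_t+w\cdot\nabla h)\,dx .$$

In particular,

$$\frac12\frac d{dt}\int\rho|u|^2dx+\int\big(\mu|\nabla u|^2+(\mu+\lambda)(\operatorname{div}u)^2\big)dx=\int P\operatorname{div}u\,dx, \tag{2.2}$$

where $\mu+\lambda>0$ by (1.3). Mass and total energy are conserved:

$$\int\rho\,dx=M_0,\qquad \int\rho\Big(\frac{|u|^2}2+c_v\theta\Big)dx=E_0. \tag{2.3}$$

The first lemma converts moments of the velocity into integrability of the density.

**Lemma 2.1.** *Let $p\ge2$, and suppose that*

$$\sup_{0\le t\le T}\int\rho|u|^pdx\le C. \tag{2.4}$$

*Then $\|\rho\|_{L^\infty L^r}\le C$ for every $r\in(1,\infty]$ such that $\frac1r>1-\frac p3$.*

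*Proof.* Define $s$ by $\frac1s=(1-\frac1p)\frac1r+\frac1p$. Then $1<s<\infty$, and

$$0<\frac1s-\frac1r=\frac1p\Big(1-\frac1r\Big)<\frac13 .$$

By Hölder's inequality and (2.4),

$$\|\rho u\|_s\le\|\rho\|_r^{1-1/p}\|\rho^{1/p}u\|_p\le C\|\rho\|_r^{1-1/p}.$$

The time singularity in (A) is integrable, so (2.1) gives

$$\|\rho\|_{L^\infty L^r}\le\|\rho_0\|_r+C\|\rho\|_{L^\infty L^r}^{1-1/p}.$$

The left side is finite, and the claim follows. ∎

By (2.3), the lemma applies with $p=2$. Hence

$$\|\rho\|_{L^\infty L^r}\le C\qquad(1\le r<3). \tag{2.5}$$

This yields a Poincaré inequality that we shall use several times. Let

$$G_t=\{x:\ |u|^2/2+c_v\theta\le2E_0/M_0\}.$$

By (2.3), $M_0/2\le\int_{G_t}\rho\,dx\le\|\rho\|_2|G_t|^{1/2}$, so $|G_t|\ge c$. Therefore $\|h\|_6\le C(\|\nabla h\|_2+\sup_{G_t}|h|)$ for $h\in H^1$. In particular, for $n\ge2$,

$$\|\Theta\|_{3n}^n\le C\big(1+\|\nabla\Theta^{n/2}\|_2^2\big),\qquad \|u\|_{3n}^n\le C\Big(1+\int|u|^{n-2}|\nabla u|^2dx\Big). \tag{2.6}$$

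From now on, fix $m$ with $2<m<\beta+1$.

**Lemma 2.2.** *We have*

$$\int_0^T\big(\|\theta\|_{3m}^m+\|\nabla\theta\|_2^2+\|\nabla u\|_2^2\big)dt\le C. \tag{2.7}$$

*Proof.* Let $\delta=\beta+1-m\in(0,1)$, and define $h$ by $h(0)=0$ and $h'(\theta)=1-\Theta^{-\delta}$. Then $0\le h'\le1$ and $h\geq0$. Multiplying the temperature equation by $h'(\theta)$ gives

$$c_v\frac d{dt}\int\rho h(\theta)\,dx+\delta\int\kappa\,\Theta^{-1-\delta}|\nabla\theta|^2dx\le C\big(\|\nabla u\|_2^2+\|P\|_2^2\big).$$

By (1.6), $\kappa\Theta^{-1-\delta}\ge\kappa_0\Theta^{m-2}$. By (2.2),

$$\int_0^T\|\nabla u\|_2^2dt\le C+C\int_0^T\|P\|_2^2dt .$$

Combining these estimates with (2.6), we obtain

$$\int_0^T\big(\|\Theta\|_{3m}^m+\|\nabla\Theta^{m/2}\|_2^2+\|\nabla u\|_2^2\big)dt\le C+C\int_0^T\|P\|_2^2dt. \tag{2.8}$$

Let $\frac1r=\frac12-\frac1{3m}$. Since $m>2$, we have $r<3$, so (2.5) gives

$$\|P\|_2^2\le R^2\|\rho\|_r^2\|\theta\|_{3m}^2\le C\|\Theta\|_{3m}^2 .$$

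Again because $m>2$, Young's inequality absorbs the last term of (2.8). Finally, $|\nabla\theta|\le|\nabla\Theta^{m/2}|$. ∎

The next lemma is the only place where (1.5) is used.

**Lemma 2.3.** *There is $q_*>3$ such that, for $2\le q\le q_*$,*

$$\frac d{dt}\int\rho|u|^qdx+c\int|u|^{q-2}|\nabla u|^2dx\le C\int\rho^2\theta^2|u|^{q-2}dx. \tag{2.9}$$

*Proof.* The case $q=2$ follows from (2.2), so let $q>2$. Multiplying the momentum equation by $|u|^{q-2}u$ gives

$$\frac1q\frac d{dt}\int\rho|u|^qdx+\int_{\{u\ne0\}}|u|^{q-2}\mathcal Q\,dx=\int P\operatorname{div}(|u|^{q-2}u)\,dx, \tag{2.10}$$

where, with $e=u/|u|$,

$$\mathcal Q=\mu|\nabla u|^2+\mu(q-2)\big|\nabla|u|\big|^2+(\mu+\lambda)\operatorname{div}u\,\big(\operatorname{div}u+(q-2)\,e\cdot\nabla|u|\big).$$

Put $\xi=e\cdot\nabla|u|$ and $\zeta=\operatorname{div}u-\xi$. In an orthonormal basis with first vector $e$, the number $\xi$ is the first diagonal entry of $\nabla u$, and $\zeta$ is the sum of the other two. Thus

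$$|\nabla u|^2\ge\xi^2+\tfrac12\zeta^2,\qquad \big|\nabla|u|\big|^2\ge\xi^2 .$$

For $0<c<\mu$ it follows that

$$\mathcal Q\ge c|\nabla u|^2-c\big(\xi^2+\tfrac12\zeta^2\big)+\mathcal B(\xi,\zeta),$$

where

$$\mathcal B(\xi,\zeta)=(q-1)(2\mu+\lambda)\xi^2+q(\mu+\lambda)\xi\zeta+\big(\tfrac32\mu+\lambda\big)\zeta^2 .$$

The form $\mathcal B$ is positive definite exactly when

$$\frac{q^2}{q-1}(\mu+\lambda)^2<2(2\mu+\lambda)(3\mu+2\lambda). \tag{2.11}$$

For $q=3$ this says $\lambda^2-10\lambda\mu-15\mu^2<0$, which follows from (1.3) and (1.5). The function $q^2/(q-1)$ is continuous and increasing for $q\ge2$, so (2.11) holds on an interval $[2,q_*]$ with $q_*>3$. On this interval $\mathcal Q\ge c|\nabla u|^2$ for small $c$.

The right side of (2.10) is at most $C\int\rho\theta|u|^{q-2}|\nabla u|\,dx$. Young's inequality now gives (2.9). ∎

We now combine the three lemmas to pass the critical exponent $3$.

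**Proposition 2.4.** *There is $q>3$ such that*

$$\sup_{0\le t\le T}\int\rho|u|^qdx+\int_0^T\|u\|_{3q}^qdt\le C. \tag{2.12}$$

*Proof.* Fix $\sigma$ with $1<\sigma<\frac{2m}{m+2}$, which is possible because $m>2$. Suppose that (2.4) holds for some $p\in[2,3]$. We show that (2.12) holds for $q=\min\{\sigma p,q_*\}$.

Since $p\ge2$,

$$q\Big(3-p+\frac2m\Big)\le q\Big(1+\frac2m\Big)<2p .$$

The inequality between the outer terms is equivalent to

$$(q+2)\Big(1-\frac p3\Big)+\frac{2q}{3m}<2 .$$

We can therefore choose $r\in(1,\infty)$ such that

$$\frac1r>1-\frac p3,\qquad \frac{q+2}r+\frac{2q}{3m}\le2. \tag{2.13}$$

By the first condition and Lemma 2.1, $\|\rho\|_{L^\infty L^r}\le C$. The second condition says that

$$\Big(1-\frac2q\Big)+\Big(1+\frac2q\Big)\frac1r+\frac2{3m}\le1 .$$

Set $Y=\int\rho|u|^qdx$. Hölder's inequality gives

$$\int\rho^2\theta^2|u|^{q-2}dx=\int(\rho|u|^q)^{1-\frac2q}\rho^{1+\frac2q}\theta^2dx\le CY^{1-\frac2q}\|\rho\|_r^{1+\frac2q}\|\theta\|_{3m}^2 .$$

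Inserting this in (2.9), we find

$$Y'+c\int|u|^{q-2}|\nabla u|^2dx\le C\|\theta\|_{3m}^2(1+Y).$$

By (2.7), $\int_0^T\|\theta\|_{3m}^2dt\le C$. Gronwall's inequality and (2.6) give (2.12) for this $q$.

Starting from $p=2$ and repeating this step finitely many times, we reach an exponent larger than $3$. ∎

We fix this exponent $q$ for the rest of the section.

**Proposition 2.5.** *We have*

$$c\le\rho\le C\quad\text{in }Q_T, \tag{2.14}$$

$$\|u\|_{L^\infty L^q}+\|\nabla\rho\|_{L^sL^q}+\|w\|_{L^sL^q}\le C\qquad(1<s<\infty). \tag{2.15}$$

*Proof.* The upper bound in (2.14) is Lemma 2.1 with $p=q$ and $r=\infty$.

For the lower bound, let $\psi=-\log\rho$. Then $\partial_n\psi=0$ on $\partial\Omega$, and

$$\psi_t-\varepsilon\Delta\psi=\operatorname{div}u-u\cdot\nabla\psi-\varepsilon|\nabla\psi|^2\le\operatorname{div}u+\frac{|u|^2}{4\varepsilon}.$$

Since $H_t$ preserves positivity, (A) gives

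$$\psi(t,x)\le\max\psi(0,\cdot)+C\int_0^t\Big((t-\tau)^{-\frac{q+1}{2q}}\|u(\tau)\|_{3q}+(t-\tau)^{-\frac1q}\|u(\tau)\|_{3q}^2\Big)d\tau .$$

Because $q>3$,

$$\frac{q+1}{2q}\cdot\frac q{q-1}<1,\qquad \frac1q\cdot\frac q{q-2}<1 .$$

Hölder's inequality in time and (2.12) therefore give $\psi\le C$. This proves (2.14).

Now (2.12) bounds $u$ and $\rho u$ in $L^\infty L^q$. The bound for $\nabla\rho$ follows from (2.1) and (B). The bound for $w$ follows from its definition. ∎

With (2.15) in hand, we can estimate the inertial term $F=\rho u_t+\rho w\cdot\nabla u$.

**Proposition 2.6.** *We have*

$$\sup_{0\le t\le T}\|u\|_{H^1}^2+\int_0^T\big(\|F\|_2^2+\|u\|_{H^2}^2\big)dt\le C. \tag{2.16}$$

*Moreover,*

$$\|u\|_{L^\infty L^6}+\|\nabla u\|_{L^4L^3}+\|\nabla\rho\|_{L^sL^6}\le C\qquad(1<s<\infty). \tag{2.17}$$

*Proof.* First, $\|\nabla P\|_2\le C\|\nabla\theta\|_2+C\|\theta\|_6\|\nabla\rho\|_3$. Since $m>2$, estimates (2.7) and (2.15) give

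$$\int_0^T\|\nabla P\|_2^2dt\le C. \tag{2.18}$$

Let $Z=\int\big(\mu|\nabla u|^2+(\mu+\lambda)(\operatorname{div}u)^2\big)dx$. Multiplying the momentum equation by $u_t$ and using (2.14), we get

$$Z'+c\|u_t\|_2^2\le C\|w\cdot\nabla u\|_2^2+C\|\nabla P\|_2^2 .$$

Elliptic regularity for $Lu=F+\nabla P$ gives $\|u\|_{H^2}\le C(\|F\|_2+\|\nabla P\|_2+1)$. Hence

$$Z'+c\big(\|F\|_2^2+\|u\|_{H^2}^2\big)\le C\big(\|w\cdot\nabla u\|_2^2+\|\nabla P\|_2^2+1\big).$$

For any $\eta>0$, the Gagliardo–Nirenberg and Young inequalities give

$$\|w\cdot\nabla u\|_2^2\le C\|w\|_q^2\|\nabla u\|_2^{2-\frac6q}\|u\|_{H^2}^{\frac6q}\le\eta\|u\|_{H^2}^2+C_\eta\|w\|_q^{\frac{2q}{q-3}}Z .$$

Take $\eta$ small. Then (2.15), (2.18) and Gronwall's inequality prove (2.16).

The first two bounds in (2.17) follow by Sobolev embedding and interpolation. The third follows from (2.1) and (B), since $\rho u$ is now bounded in $L^\infty L^6$. ∎

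## 3. Improved regularity of the density, the velocity and the temperature

We need three more results on linear parabolic equations. In each, $\alpha$ is a scalar coefficient lying between two positive constants, and the boundary conditions are periodic if $\Omega=\mathbb T^3$.

**(C)** Let $\alpha$ be uniformly continuous and $1<r<\infty$. Suppose that $z(0)=0$, and that either $z_t-\alpha\Delta z=h$ with $\partial_nz=0$, or $z_t-\alpha Lz=h$ with $z=0$ on $\partial\Omega$. Then [3]

$$\|z\|_{W^{2,1}_r(Q_T)}\le C\|h\|_{L^r(Q_T)} .$$

**(D)** Let $\alpha$ be uniformly continuous and $1<r<\infty$. Put $\mathbb A(G)=\mu G+(\mu+\lambda)(\operatorname{tr}G)I$, so that $Lz=\operatorname{div}\mathbb A(\nabla z)$. If $z(0)=0$, $z=0$ on $\partial\Omega$ and $z_t-\operatorname{div}(\alpha\mathbb A(\nabla z))=h$, then [4]

$$\|\nabla z\|_{L^r(Q_T)}\le C\|h\|_{L^r(0,T;W^{-1,r})} .$$

**(E)** Let $z$ be a bounded solution of $z_t-\operatorname{div}(\alpha\nabla z)+b\cdot\nabla z=h$ with $\partial_nz=0$ and smooth initial value. If $b\in L^6(Q_T)$ and $h\in L^3(Q_T)$, then $z$ is Hölder continuous on $\overline{Q_T}$. Its Hölder norm is controlled by these norms, $\sup|z|$, the initial value and the bounds on $\alpha$. This is the De Giorgi–Nash theorem; see [14, Chapter III] and [15, Chapter VI].

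In (C) and (D), the constant depends on $\alpha$ only through its bounds and its modulus of continuity. Smooth initial values satisfying the boundary condition can be subtracted, which adds a constant to the right sides.

We first apply (C) to the mass equation

$$\rho_t-\varepsilon\Delta\rho=-u\cdot\nabla\rho-\rho\operatorname{div}u. \tag{3.1}$$

By (2.17), its right side is bounded in $L^3(Q_T)$. So $\rho$ is bounded in $W^{2,1}_3(Q_T)$, and is Hölder continuous uniformly in $T$.

We write $f=\mathbb S:\nabla u-P\operatorname{div}u$ for the source in the temperature equation. By (2.14),

$$|f|\le C(|\nabla u|^2+\theta^2). \tag{3.2}$$

**Lemma 3.1.** *We have*

$$\|\theta\|_{L^6(Q_T)}+\|\nabla u\|_{L^6(Q_T)}+\|\rho\|_{W^{2,1}_6(Q_T)}\le C. \tag{3.3}$$

*In particular, $\nabla\rho$ is bounded in $Q_T$, and $\|w\|_{L^\infty L^6}\le C$.*

*Proof.* Let $n=3+\beta>4$. Multiply the temperature equation by $\Theta^2$. Using (1.6), (2.6) and (3.2), we obtain

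$$\frac d{dt}\int\rho\Theta^3dx+c\|\Theta\|_{3n}^n\le C+C\int(|\nabla u|^2+\Theta^2)\Theta^2dx\le C+C\|\nabla u\|_3^4+C\|\Theta\|_6^4 .$$

The last term is absorbed because $n>4$. By (2.17),

$$\|\Theta\|_{L^\infty L^3}+\|\Theta\|_{L^4L^{12}}\le C. \tag{3.4}$$

Since $\|\Theta\|_6^6\le\|\Theta\|_3^2\|\Theta\|_{12}^4$, this bounds $\theta$ in $L^6(Q_T)$.

Next, divide the momentum equation by $\rho$. With $\alpha=1/\rho$, it becomes

$$u_t-\operatorname{div}\big(\alpha\mathbb A(\nabla u)\big)=-R\nabla\theta+h,$$

where

$$h=-\mathbb A(\nabla u)\nabla\alpha-w\cdot\nabla u-R\theta\nabla\log\rho .$$

We have

$$\|h\|_2\le C\big(\|u\|_6+\|\nabla\rho\|_6\big)\big(\|\nabla u\|_3+\|\theta\|_3\big),\qquad \|\nabla u\|_3\le\|\nabla u\|_2^{1/2}\|\nabla u\|_6^{1/2}.$$

Therefore (2.16), (2.17) and (3.4) give

$$\|h\|_{L^6L^2}\le C\big(1+\|\nabla u\|_{L^{12}L^3}\big)\le C\big(1+\|\nabla u\|_{L^6(Q_T)}^{1/2}\big).$$

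In three dimensions, $L^2\subset W^{-1,6}$. Thus (D) yields

$$\|\nabla u\|_{L^6(Q_T)}\le C\big(1+\|\theta\|_{L^6(Q_T)}+\|\nabla u\|_{L^6(Q_T)}^{1/2}\big),$$

which bounds $\nabla u$ in $L^6(Q_T)$.

Finally, $\|u\|_\infty\le C\|u\|_6^{1/2}\|u\|_{W^{1,6}}^{1/2}$, so $u$ is bounded in $L^{12}L^\infty$. Together with the bound for $\nabla\rho$ in $L^{12}L^6$, this bounds the right side of (3.1) in $L^6(Q_T)$. Now (C) gives the estimate for $\rho$. Gradients of functions in $W^{2,1}_6(Q_T)$ are bounded, so the last assertion follows. ∎

**Lemma 3.2.** *The temperature is bounded and Hölder continuous on $\overline{Q_T}$, uniformly in $T$.*

*Proof.* By (3.2) and (3.3), $\|f\|_{L^3(Q_T)}\le C$. For $k\ge\max\theta_0$, let $v_k=(\theta-k)_+$, and let $\varphi(k)$ be the measure of $\{\theta>k\}\cap Q_T$. Testing the temperature equation with $v_k$ gives

$$\sup_{0\le t\le T}\|v_k\|_2^2+\int_0^T\|\nabla v_k\|_2^2dt\le C\int_{Q_T}|f|v_k\,dx\,dt .$$

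By the parabolic Sobolev inequality and Hölder's inequality,

$$\|v_k\|_{L^{10/3}(Q_T)}^2\le C\|v_k\|_{L^{10/3}(Q_T)}\,\varphi(k)^{11/30}.$$

Hence, for $l>k$,

$$\varphi(l)\le C(l-k)^{-10/3}\varphi(k)^{11/9}.$$

Since $11/9>1$, Stampacchia's lemma [16, Lemma II.B.1] shows that $\varphi$ vanishes at a level independent of $T$. Thus $\theta\le C$, and $c\le\kappa(\theta)\le C$.

We can now write the temperature equation as

$$\theta_t-\operatorname{div}\Big(\frac{\kappa}{c_v\rho}\nabla\theta\Big)+\Big(w+\frac\kappa{c_v}\nabla\frac1\rho\Big)\cdot\nabla\theta=\frac f{c_v\rho}.$$

By Lemma 3.1 the drift is bounded in $L^6(Q_T)$, so (E) applies. ∎

**Lemma 3.3.** *We have $\|(u,\theta)\|_{W^{2,1}_6(Q_T)}\le C$, and $\theta\ge c$ in $Q_T$.*

*Proof.* Let $\Phi=\int_0^\theta\kappa(\tau)\,d\tau$ and $\alpha=\kappa(\theta)/(c_v\rho)$. Then $\Phi$ is bounded, $\alpha$ is uniformly continuous, and

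$$\Phi_t-\alpha\Delta\Phi=-w\cdot\nabla\Phi+\alpha f,\qquad \partial_n\Phi=0. \tag{3.5}$$

The Gagliardo–Nirenberg inequality gives $\|\nabla\Phi\|_6^2\le C\|\Phi\|_\infty\|\Phi\|_{W^{2,3}}$. Therefore

$$\|w\cdot\nabla\Phi\|_{L^3(Q_T)}\le C\|\nabla\Phi\|_{L^6(Q_T)}\le C\|\Phi\|_{W^{2,1}_3(Q_T)}^{1/2}.$$

By (C), $\Phi$ is bounded in $W^{2,1}_3(Q_T)$. Consequently $\nabla\theta$ and $\nabla P$ are bounded in $L^6(Q_T)$.

For every $z\in W^{2,6}(\Omega)$ and $\eta>0$,

$$\|w\cdot\nabla z\|_6\le C\|\nabla z\|_\infty\le\eta\|z\|_{W^{2,6}}+C_\eta\|z\|_6. \tag{3.6}$$

Apply (C) and (3.6) to

$$u_t-\rho^{-1}Lu=-w\cdot\nabla u-\rho^{-1}\nabla P .$$

This bounds $u$ in $W^{2,1}_6(Q_T)$, so $\nabla u$ and $f$ are bounded. Applying (C) and (3.6) to (3.5), we find that $\Phi$ is bounded in $W^{2,1}_6(Q_T)$. Then $\nabla\Phi$ is bounded, and the chain rule bounds $\theta$ in $W^{2,1}_6(Q_T)$.

Finally, $\mathbb S:\nabla u\ge0$ by (1.3), so

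$$c_v\rho(\theta_t+w\cdot\nabla\theta)-\operatorname{div}(\kappa\nabla\theta)\ge-R\|\operatorname{div}u\|_\infty\,\rho\theta .$$

The minimum principle gives $\theta\ge e^{-CT^*}\min\theta_0$. ∎

*Proof of Theorem 1.1.* The bounds in Proposition 2.5 and Lemmas 3.1–3.3 are independent of $T<T^*$. They imply (1.8), which contradicts $T^*<\infty$. Hence the solution is global. Uniqueness and smoothness for $t>0$ are part of the local theory. ∎

*Proof of Theorem 1.2.* The same local theory applies. Define

$$\theta=\frac aR\,\rho^{\gamma-1},\qquad m=\frac\gamma{\gamma-1}>2,$$

so that again $P=R\rho\theta$. The energy identity is now

$$\frac d{dt}\int\Big(\frac{\rho|u|^2}2+\frac{a\rho^\gamma}{\gamma-1}\Big)dx+\int\big(\mathbb S:\nabla u+\varepsilon a\gamma\rho^{\gamma-2}|\nabla\rho|^2\big)dx=0 .$$

It gives (2.4) with $p=2$, hence (2.5) and the inequality for $u$ in (2.6). It also bounds $\rho^{\gamma/2}$ in $L^2(0,T;H^1)$. Therefore

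$$\int_0^T\|\theta\|_{3m}^mdt=C\int_0^T\|\rho^{\gamma/2}\|_6^2dt\le C .$$

This is the only information on $\theta$ used in Propositions 2.4 and 2.5, so both remain valid.

By (2.14), $\theta$ is then bounded and $|\nabla P|\le C|\nabla\rho|$. Thus (2.18) and Proposition 2.6 hold. The estimates for $u$ and $\rho$ in Lemma 3.1 are unchanged, and they bound $\nabla P$ in $Q_T$. Finally, (C) and (3.6) bound $u$ in $W^{2,1}_6(Q_T)$, and the solution extends beyond any finite $T^*$. ∎

## References

[1] H. Brenner, Navier–Stokes revisited, *Physica A* 349 (2005), 60–132.

[2] A. Cialdea, V. Maz'ya, Criteria for the $L^p$-dissipativity of systems of second order differential equations, *Ric. Mat.* 55 (2006), 233–265.

[3] R. Denk, M. Hieber, J. Prüss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, *Math. Z.* 257 (2007), 193–224.

[4] H. Dong, D. Kim, On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients, *Arch. Ration. Mech. Anal.* 199 (2011), 889–941.

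[5] S. Eo, N. Eun, M.-J. Kang, Stability of a Riemann shock in a physical class: from Brenner–Navier–Stokes–Fourier to Euler, preprint, 2024.

[6] E. Feireisl, *Dynamics of Viscous Compressible Fluids*, Oxford University Press, 2004.

[7] E. Feireisl, A. Vasseur, New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner, in *New Directions in Mathematical Fluid Mechanics*, Birkhäuser, 2010, 153–179.

[8] E. Feireisl, H. Wen, C. Zhu, On Nash's conjecture for models of viscous, compressible, and heat conducting fluids, *Math. Ann.* 390 (2024).

[9] Y. Gu, X. Huang, M. Lei, Large data global strong solutions to the quantum Navier–Stokes equations with degenerate viscosity, arXiv:2610.36480.

[10] Y. Gu, X. Huang, W. Meng, H. Zhou, Global regularity of the multi-dimensional compressible Navier–Stokes–Korteweg system with arbitrarily large initial data, preprint, 2026.

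[11] J.-L. Guermond, B. Popov, Viscous regularization of the Euler equations and entropy principles, *SIAM J. Appl. Math.* 74 (2014), 284–305.

[12] D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995), 215–254.

[13] X. Huang, Z. Xin, A blow-up criterion for classical solutions to the compressible Navier–Stokes equations, *Sci. China Math.* 53 (2010), 671–686.

[14] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.

[15] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[16] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[17] F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid II: singularity formation, *Ann. of Math.* 196 (2022), 779–889.

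[18] H. C. Öttinger, H. Struchtrup, M. Liu, Inconsistency of a dissipative contribution to the mass flux in hydrodynamics, *Phys. Rev. E* 80 (2009), 056303.

[19] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.

[20] R. Seeley, Interpolation in $L^p$ with boundary conditions, *Studia Math.* 44 (1972), 47–60.

[21] Y. Sun, C. Wang, Z. Zhang, A Beale–Kato–Majda blow-up criterion for the 3-D compressible Navier–Stokes equations, *J. Math. Pures Appl.* 95 (2011), 36–47.

[22] H. Wen, C. Zhu, Blow-up criterions of strong solutions to 3D compressible Navier–Stokes equations with vacuum, *Adv. Math.* 248 (2013), 534–572.

[23] M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model, *J. Differential Equations* 248 (2010), 2889–2905.

[24] Implosion for the three-dimensional full compressible Navier–Stokes equations, arXiv:2612.07259.
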